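\documentclass{amsart}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{Zfive}{Problem Z5}
\newtheorem*{Zsix}{Problem Z6}

\numberwithin{equation}{section}

\DeclareMathOperator{\am}{am}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\sign}{sign}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Zolotarev's fifth and sixth problems]{Zolotarev's fifth and sixth problems\\ via the addition theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2020, Gawlik and Nakatsukasa extended Zolotarev's list of approximation problems by finding the best unimodular rational approximants to $\sqrt{z}$ and $\sign(z)$ on arcs of the unit circle. We give a short proof of their theorem that needs neither Zolotarev's results nor the transformation theory of elliptic functions. Using only the addition theorem for real arguments, we show that the phase of the approximant to $\sign(z)$ is the convolution of a positive function with a square wave. The symmetries of the square wave then force equioscillation.
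\end{abstract}

\maketitle

\section{Introduction}

Zolotarev's memoir of 1877~\cite{zolotarev} solves four extremal problems, the last of which is the best rational approximation of $\sign(x)$ on two real intervals. Its solution is now a standard tool in approximation theory~\cite{akhiezer} and numerical analysis~\cite{NF,TW}. Gawlik and Nakatsukasa~\cite{GN} added a fifth and a sixth problem, in which $\sqrt z$ and $\sign(z)$ are approximated on circular arcs by rational functions of modulus one, and they solved both in closed form.

Their proof, the only one we know of in the literature, starts from the degree-$m$ transformation formulas for $\sn$ and $\dn$. It locates complex poles and cancels residues, in three separate cases, to identify the real part of the approximant with Zolotarev's function. Equioscillation is then inherited from Zolotarev's theorem, and the count of solutions is completed by inspecting a graph. One could instead pass from the sixth problem to the fourth by a M\"obius map (see Section~\ref{sec:Z4}, and~\cite{Bproj} for the projective invariance of such problems). That route leaves the main work inside Zolotarev's theorem, whose usual proofs compare elliptic functions of two moduli by means of Liouville's theorem~\cite{akhiezer,kennedy}, nested lattices~\cite{Bmany}, or conformal maps of rectangles~\cite{Bstiefel}. It also needs a further change of modulus to reach the coefficients found in~\cite{GN}.

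In this paper, we prove the full theorem directly from the product formula for the approximant. We use elliptic functions of one modulus and of a real variable, and the only fact about them that we need beyond their definition is the addition theorem. One differentiation shows that the phase of each factor is an integral of $\frac12(\dn+k\cn)$, where $k$ is the modulus. Summing over the factors gives an integral over every other piece of an equally divided period, and this integral visibly changes into its complement under a shift. A zero count locates the extrema, and a single alternation argument gives both optimality and the exact number of solutions.

Several ingredients have precedents. The substitution that links the two problems is taken from~\cite{GN}, and our use of real parts was suggested by the identity proved there. The alternation argument is the classical one of Chebyshev and de la Vall\'ee Poussin. Sums of equally spaced translates of $\dn$ and $\cn$, such as the derivative of our phase, go back to Jacobi~\cite{jacobi} and are studied in~\cite{KS}, although we never need to evaluate one. Equal-ripple approximation of a constant phase also has a history in circuit design~\cite{darlington}.

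To state the problems, let $\mathcal R_{m,m}$ be the set of quotients of complex polynomials of degree at most $m$, and let $\mathcal U_m$ consist of those members of $\mathcal R_{m,m}$ that have modulus one on the unit circle. We take principal values of $\arg z$ and $\sqrt z$, and we write $\sign(z)=z/\sqrt{z^2}$. For $\Theta\in(0,\pi/2)$, put
\[
A_\Theta=\{e^{i\theta}\colon|\theta|\le\Theta\},\qquad
T_\Theta=A_\Theta\cup(-A_\Theta),\qquad
S_\Theta=\{e^{i\theta}\colon|\theta|\le2\Theta\}.
\]

\begin{Zfive}
For $n\in\mathbb N_0$, minimize over $r\in\mathcal U_n$ the error
\[
E_5(r)=\max_{z\in S_\Theta}\left|\arg\frac{r(z)}{\sqrt z}\right|.
\]
\end{Zfive}

\begin{Zsix}
For $m\in\mathbb N_0$, minimize over $s\in\mathcal U_m$ the error
\[
E_6(s)=\max_{z\in T_\Theta}\left|\arg\frac{s(z)}{\sign(z)}\right|.
\]
\end{Zsix}

Section~\ref{sec:solutions} contains the theorem and its entire proof. Section~\ref{sec:properties} is a supplement, in which the same method gives the error and the composition law.

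\section{Solutions}\label{sec:solutions}

Fix $\Theta\in(0,\pi/2)$, and let $\ell=\cos\Theta$ and $k=\sin\Theta$. All elliptic functions below have modulus $k$, which is called $\ell'$ in~\cite{GN}. For real $t$ they are defined by
\[
t=\int_0^{\am t}\frac{d\theta}{\sqrt{1-k^2\sin^2\theta}},\qquad
\sn t=\sin\am t,\quad \cn t=\cos\am t,\quad \dn t=\frac{d}{dt}\am t,
\]
and $K=K(k)$ is defined by $\am K=\pi/2$. Thus $\am$ is odd and increasing, $\am(t+2K)=\am t+\pi$, and
\begin{equation}\label{squares}
\dn^2t=1-k^2\sn^2t=\ell^2+k^2\cn^2t=\cn^2t+\ell^2\sn^2t.
\end{equation}
The derivatives of $\sn$, $\cn$, $\dn$ are $\cn\dn$, $-\sn\dn$, $-k^2\sn\cn$. We use the addition theorem~\cite[22.8.2--3]{NIST} in the form
\begin{equation}\label{addition}
\begin{aligned}
\cn(t+v)+\cn(t-v)&=2\cn t\cn v/\Delta,\\
\dn(t+v)+\dn(t-v)&=2\dn t\dn v/\Delta,
\end{aligned}
\qquad \Delta=1-k^2\sn^2t\sn^2v.
\end{equation}

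The coefficients of the solutions are built from the function
\[
b(v)=\frac{\dn v+\ell\sn v}{\cn v}=\frac{\cn v}{\dn v-\ell\sn v}.
\]
The two quotients agree by~\eqref{squares} and are never both $0/0$. Hence $b$ is a continuous map from $\mathbb R$ to the projective line $\mathbb R\cup\{\infty\}$, and
\begin{equation}\label{bsym}
b(0)=1,\qquad b(K)=\infty,\qquad b(-v)=1/b(v),\qquad b(v+2K)=-1/b(v).
\end{equation}

\begin{theorem}[Gawlik and Nakatsukasa~{\cite[Theorem 2.1]{GN}}]\label{thm:main}
Let $m,n\in\mathbb N_0$. The only solution of Problem Z5 is
\[
r_n(z)=\prod_{j=1}^n\frac{1+a_jz}{z+a_j},\qquad
a_j=b\left(\frac{2j-1}{2n+1}K\right)^{2(-1)^{j+n}}.
\]
Problem Z6 has exactly two solutions, $s_m$ and $1/s_m$, where
\[
s_m(z)=i^{1-m}\prod_{j=1}^m\frac{z-ib_j}{1+ib_jz},\qquad
b_j=(-1)^{mj}\,b\left(\frac{2j-1}{m}K\right)^{(-1)^j}.
\]
\end{theorem}

\begin{remark}
A factor with $b_j=\infty$ stands for its limit $-1/z$. Since the $a_j$ and the finite $b_j$ are real, every factor has modulus one on the unit circle, so $r_n\in\mathcal U_n$ and $s_m\in\mathcal U_m$. Each factor $B$ of $s_m$ satisfies $B(-\bar z)=-\overline{B(z)}$. Taking the constant $i^{1-m}$ into account, we get
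\begin{equation}\label{reflect}
s_m(-\bar z)=-\overline{s_m(z)}.
\end{equation}
It is therefore enough to understand $s_m$ on $A_\Theta$.
\end{remark}

We introduce a parametrization of this arc and a kernel:
\[
\zeta(t)=\frac{\ell+ik\cn t}{\dn t},\qquad g(t)=\frac{\dn t+k\cn t}{2}.
\]
We have $|\zeta(t)|=1$ by~\eqref{squares}, and $\arg\zeta(t)=\arctan(\tan\Theta\cn t)$. So $\zeta(\mathbb R)=A_\Theta$, and $\zeta(t)$ moves strictly clockwise from $e^{i\Theta}$ to $e^{-i\Theta}$ as $t$ goes from $0$ to $2K$. The function $g$ is even and $4K$-periodic, and it is positive by~\eqref{squares}. Since $\dn$ is the derivative of $\am$ and $\cn(t+2K)=-\cn t$,
\begin{equation}\label{mass}
\int_0^{4K}g(u)\,du=\pi.
\end{equation}
Everything will follow from the next formula.

\begin{theorem}\label{thm:phase}
Let $m\ge1$, $h=K/m$, and $I=\bigcup_{p=1}^m[(4p-3)h,(4p-1)h]$. For all real $t$,
\begin{equation}\label{phase}
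s_m(\zeta(t))=e^{i\varphi(t)},\qquad\text{where}\quad
\varphi(t)=\frac\pi2-\int_Ig(t+u)\,du.
\end{equation}
\end{theorem}

Modulo $4K$, the set $I$ is symmetric about $0$, and $I+2h$ is its complement up to endpoints. As $g$ is even and positive, \eqref{mass} gives
\begin{equation}\label{phisym}
\varphi(-t)=\varphi(t),\qquad \varphi(t+2h)=-\varphi(t),\qquad |\varphi(t)|<\pi/2.
\end{equation}
These three properties are all that the proof of Theorem~\ref{thm:main} takes from the integral.

\subsection{Proof of Theorem~\ref{thm:phase}}

We first compute the phase of a single factor
\[
B_v(z)=\frac{z-ib(v)}{1+ib(v)z}.
\]

\begin{lemma}\label{lem:factor}
For all real $t$ and $v$,
\begin{equation}\label{factor}
B_v(\zeta(t))=i\exp\left(i\int_v^{4K-v}g(t+u)\,du\right).
\end{equation}
\end{lemma}

\begin{proof}
Fix $t$ and write $z=\zeta(t)=e^{i\theta}$, so that $\cos\theta=\ell/\dn t$ and $\sin\theta=k\cn t/\dn t$. Both sides of~\eqref{factor} are continuous in $v$, because $z\ne\pm i$, and both equal $-i$ at $v=0$. It suffices to compare their logarithmic derivatives off the discrete set where $\cn v=0$. There $b=b(v)$ satisfies
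\[
\frac{b'}{b}=\frac{\ell}{\cn v},\qquad \frac{1+b^2}{2b}=\frac{\dn v}{\cn v},
\]
and hence
\[
i\,\frac{\partial_vB_v(z)}{B_v(z)}
=\frac{b'\,(1+z^2)}{(z-ib)(1+ibz)}
=\frac{2b'\cos\theta}{1+b^2-2b\sin\theta}
=\frac{\ell^2}{\dn t\dn v-k\cn t\cn v}.
\]
Expanding in $\sn^2t$ and $\sn^2v$ shows that $\dn^2t\dn^2v-k^2\cn^2t\cn^2v=\ell^2\Delta$. By~\eqref{addition}, the last quotient is therefore
\[
\frac{\dn t\dn v+k\cn t\cn v}{\Delta}=g(t+v)+g(t-v).
\]
This is also $i$ times the logarithmic derivative of the right-hand side of~\eqref{factor}.
\end{proof}

Next we absorb the signs and reciprocals in the definition of $b_j$. By~\eqref{bsym}, $b_j=b(w_jh)$ with
\[
w_j=\begin{cases}
2j-1,&\text{if $j$ is even},\\
4m-(2j-1),&\text{if $j$ is odd and $m$ is even},\\
2m+(2j-1),&\text{if $j$ and $m$ are odd}.
\end{cases}
\]
These are $m$ distinct integers in $(0,4m)$, all congruent to $3$ modulo $4$. So the $w_j$ are the numbers $4p-1$ with $1\le p\le m$, in some order, and the $4m-w_j$ are the numbers $4p-3$. Let $G$ be an antiderivative of $u\mapsto g(t+u)$. Multiplying the identities~\eqref{factor} for $v=w_1h,\dots,w_mh$, we obtain
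\[
s_m(\zeta(t))=i^{1-m}\,i^m\exp\left(i\sum_{p=1}^m\big[G((4p-3)h)-G((4p-1)h)\big]\right),
\]
which is~\eqref{phase}.\qed

\subsection{Proof of Theorem~\ref{thm:main}}

When $m=0$, a constant $e^{i\alpha}$ with $|\alpha|\le\pi$ has error $\max(|\alpha|,\pi-|\alpha|)$ in Problem Z6, so the solutions are $s_0=i$ and $1/s_0=-i$. From now on, let $m\ge1$, $s=s_m$, and $\varepsilon=\max|\varphi|$. By~\eqref{reflect}, \eqref{phase}, and~\eqref{phisym},
\[
E_6(s)=E_6(1/s)=\varepsilon<\pi/2.
\]
In particular $s$ is not constant, so $s\neq1/s$.

\medskip
\noindent\textbf{Step 1} (Equioscillation). We claim that for every integer $j$,
\begin{equation}\label{equi}
|\varphi(jh)|=\begin{cases}\varepsilon,&\text{if $j$ is even},\\0,&\text{if $j$ is odd}.\end{cases}
\end{equation}
By~\eqref{phisym}, $|\varphi|$ has period $2h$, and $\varphi(h)=-\varphi(-h)=-\varphi(h)$. This settles odd $j$. Also by~\eqref{phisym}, there is a $t_0$ with $\varphi(t_0)=\varepsilon$, and it remains to show that $t_0\in2h\mathbb Z$. If not, the set $\pm t_0+4h\mathbb Z$, on which $\varphi=\varepsilon$, meets each of the $m$ intervals $(0,2h),\dots,(2K-2h,2K)$. Then $\arg s$ attains its maximum over $A_\Theta$ at $m$ distinct interior points of the arc. At each of them $s=e^{i\varepsilon}$ and, since $|s|=1$ on the arc, $s'=0$. The nonconstant function $s-e^{i\varepsilon}\in\mathcal R_{m,m}$ thus has at least $2m$ zeros counted with multiplicity, which is impossible.

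\medskip
\noindent\textbf{Step 2} (Problem Z6). Let $\widetilde s\in\mathcal U_m$ satisfy $E_6(\widetilde s)\le\varepsilon$. We must show that $\widetilde s=s^{\pm1}$. Define
\[
z_j=\zeta(jh),\qquad z_{4m+1-j}=-\bar z_j,\qquad j=0,1,\dots,2m.
\]
Going clockwise around the circle from $i$, we meet $z_0,\dots,z_{4m+1}$ in this order. By~\eqref{equi} and~\eqref{reflect}, the values of $\Re s$ at these points are
\[
\underbrace{\cos\varepsilon,\ 1,\ \cos\varepsilon,\ \dots,\ 1,\ \cos\varepsilon}_{\text{on }A_\Theta},\quad
\underbrace{-\cos\varepsilon,\ -1,\ -\cos\varepsilon,\ \dots,\ -1,\ -\cos\varepsilon}_{\text{on }-A_\Theta}.
\]
On the other hand, $\Re\widetilde s$ lies in $[\cos\varepsilon,1]$ on $A_\Theta$ and in $[-1,-\cos\varepsilon]$ on $-A_\Theta$. Therefore
\begin{equation}\label{alternate}
(-1)^j\big(\Re\widetilde s(z_j)-\Re s(z_j)\big)\ge0,\qquad j=0,1,\dots,4m+1.
\end{equation}

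Parametrize the unit circle without the point $i$ by
\begin{equation}\label{cayley}
z=C(x)=\frac{1+ix}{x+i},\qquad x\in\mathbb R.
\end{equation}
The points $x_j=C^{-1}(z_j)$ form a strictly monotone sequence. Write $s\circ C=p/q$ and $\widetilde s\circ C=\widetilde p/\widetilde q$ in lowest terms. These polynomials have degree at most $m$, and $q$ and $\widetilde q$ have no real zeros. For real $x$ we have $\Re(p/q)=\Re(p\bar q)/|q|^2$, and likewise for $\widetilde p/\widetilde q$, so
\[
\Re\widetilde s(z)-\Re s(z)=\frac{P(x)}{|q(x)\widetilde q(x)|^2}
\]
with $P$ a real polynomial of degree at most $4m$. The coefficient of $x^{4m+1}$ in Lagrange's interpolation formula for $P$ is thus
\[
\sum_{j=0}^{4m+1}\frac{P(x_j)}{\prod_{l\ne j}(x_j-x_l)}=0.
\]
The denominators alternate in sign, so by~\eqref{alternate} no two terms have opposite signs. Every term must then vanish, and $P=0$. This means that $\widetilde s+1/\widetilde s=s+1/s$ on the circle, that is,
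\[
(\widetilde s-s)(\widetilde s-1/s)=0.
\]
Both factors are rational functions, so one of them is identically zero.

\medskip
\noindent\textbf{Step 3} (Problem Z5). Take $m=2n+1$. For $r\in\mathcal U_n$, define $r^\sharp\in\mathcal U_m$ by $r^\sharp(z)=z/r(z^2)$. Squaring maps $T_\Theta$ onto $S_\Theta$, and $r^\sharp(z)/\sign(z)=\sqrt{z^2}/r(z^2)$. Hence
\[
E_5(r)=E_6(r^\sharp).
\]

By~\eqref{bsym}, $b(2K-v)=-b(v)$, so $b_{m+1-j}=-b_j$. For $j\le n$ we have $b_j^2=a_j^{(-1)^n}$, and the factors of $s$ with indices $j$ and $m+1-j$ multiply to
\[
\frac{z^2+b_j^2}{1+b_j^2z^2}=\left(\frac{z^2+a_j}{1+a_jz^2}\right)^{(-1)^n}.
\]
The middle coefficient $b_{n+1}$ is $0$ for even $n$ and $\infty$ for odd $n$, so the middle factor times $i^{1-m}=(-1)^n$ is $z^{(-1)^n}$. Altogether $r_n^\sharp=s^{(-1)^n}$.

Step 2 now shows that $r_n$ solves Problem Z5, and that every solution $r$ satisfies $r^\sharp=s^{\pm1}$. With either sign, \eqref{equi} gives $r^\sharp(z_j)=1$ for $j=1,3,\dots,2m-1$. So $r$ and $r_n$ both take the value $z_j$ at $z_j^2$ for these $j$. These $2n+1$ squares are distinct because $\Re z_j>0$. Since $r-r_n\in\mathcal R_{2n,2n}$, we conclude that $r=r_n$.\qed

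\section{Properties of the Solutions}\label{sec:properties}

We close by reading off the error and the composition law from Theorem~\ref{thm:phase}, and by relating Problem Z6 to Zolotarev's own problem. Throughout, $m\ge1$.

\subsection{Error}

Let $\rho=\rho(\Theta)=\exp(\pi K(\ell)/K(k))$. The Fourier series of $\cn$ and $\dn$~\cite[22.11.2--3]{NIST} combine to
\[
g(t)=\frac{\pi}{4K}+\frac\pi K\sum_{p=1}^\infty\frac{\cos(p\pi t/(2K))}{\rho^{p/2}+\rho^{-p/2}}.
\]
By~\eqref{mass} and~\eqref{phase}, $\varphi(t)=\frac12\int_0^{4K}g(t+u)\sigma(u)\,du$, where $\sigma$ is the square wave
\[
\sigma(u)=\sign\left(\cos\frac{m\pi u}{2K}\right)=\frac4\pi\sum_{j=0}^\infty\frac{(-1)^j}{2j+1}\cos\frac{(2j+1)m\pi u}{2K}.
\]
Parseval's identity therefore gives
\begin{equation}\label{fourier}
\varphi\left(\frac{2Kx}{\pi}\right)=\Phi(mx,\rho^m),\qquad
\Phi(x,\rho)=4\sum_{j=0}^\infty\frac{(-1)^j}{2j+1}\,\frac{\cos((2j+1)x)}{\rho^{j+1/2}+\rho^{-j-1/2}}.
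\end{equation}

\begin{corollary}\label{cor:error}
We have $E_5(r_n)=E_6(s_{2n+1})$ and
\[
E_6(s_m)=\Phi(0,\rho^m)<\frac{4}{\rho^{m/2}+\rho^{-m/2}}.
\]
\end{corollary}

\begin{proof}
The first equality comes from Step 3. By Step 1, $E_6(s_m)=|\varphi(0)|$. At $x=0$ the series in~\eqref{fourier} alternates and its terms decrease in size, so its sum is positive and less than its first term.
\end{proof}

This implies the bound $4\rho^{-m/2}$ of~\cite[Theorem 3.2]{GN}. Since $s_1(z)=z$, the case $m=1$ is the classical expansion $\Theta=\Phi(0,\rho(\Theta))$ of the modular angle.

\subsection{Composition}

We now write $s_m(z;\Theta)$ to display the dependence on $\Theta$. For $m=1$, \eqref{phase} and~\eqref{fourier} say that $\zeta(2Kx/\pi)=e^{i\Phi(x,\rho)}$. For general $m$ they then become
\begin{equation}\label{cheb}
s_m\big(e^{i\Phi(x,\rho)};\Theta\big)=e^{i\Phi(mx,\rho^m)},
\end{equation}
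an analogue of the identity $T_m(\cos x)=\cos mx$ for Chebyshev polynomials. The composition law of~\cite[Theorem 3.3]{GN} follows for positive degrees.

\begin{corollary}
If $m,\widetilde m\ge1$ and $\widetilde\Theta=E_6(s_m)$, then
\[
s_{\widetilde m}(s_m(z;\Theta);\widetilde\Theta)=s_{\widetilde mm}(z;\Theta).
\]
\end{corollary}

\begin{proof}
The function $\rho(\cdot)$ maps $(0,\pi/2)$ onto $(1,\infty)$, so $\rho(\Psi)=\rho^m$ for some $\Psi$. By Corollary~\ref{cor:error}, $\Psi=\Phi(0,\rho^m)=\widetilde\Theta$. Applying~\eqref{cheb}, we see that both sides send $e^{i\Phi(x,\rho)}$ to $e^{i\Phi(\widetilde mmx,\rho^{\widetilde mm})}$. They are rational and agree on $A_\Theta$, so they coincide.
\end{proof}

\subsection{Connection with Zolotarev's fourth problem}\label{sec:Z4}

The map~\eqref{cayley} sends $\tan(\pi/4+\theta/2)$ to $e^{i\theta}$. It therefore carries
\[
X=[-c,-1/c]\cup[1/c,c],\qquad c=\tan(\pi/4+\Theta/2),
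\]
onto $T_\Theta$, and $s\mapsto R=C^{-1}\circ s\circ C$ matches the nonconstant members of $\mathcal U_m$ with the nonconstant real members of $\mathcal R_{m,m}$. Let $0\le\delta<\pi/2$. Since $\tan(\pi/4\pm\delta/2)=(1\pm\sin\delta)/\cos\delta$, we have
\[
E_6(s)\le\delta\iff\max_{x\in X}|R(x)\cos\delta-\sign(x)|\le\sin\delta.
\]
Thus, with $\varepsilon=E_6(s_m)$, the best real approximants to $\sign(x)$ on $X$ from $\mathcal R_{m,m}$ are $(\cos\varepsilon)\,C^{-1}\circ s_m\circ C$ and $(\cos\varepsilon)\,C^{-1}\circ(1/s_m)\circ C$, and their error is $\sin\varepsilon$. Every set $[-1,-a]\cup[a,1]$ with $0<a<1$ is a dilate of some such $X$. So the argument of Section~\ref{sec:solutions} also solves Zolotarev's fourth problem.

\end{document}
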